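\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\mbb}{\mathbb}
\newcommand{\mbf}{\mathbf}
\newcommand{\mcal}{\mathcal}
\newcommand{\ud}{\,\mathrm d}

\numberwithin{equation}{section}

\begin{document}

\title[A short convergence proof for minimum action methods]{A short proof of first-order convergence for finite difference minimum action methods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hong, Jin and Sheng proved that, for Lipschitz coefficients, the minimum of a finite difference approximation of the Freidlin--Wentzell action functional converges with order $1/2$ for multiplicative noise and with order $1$ for additive noise. Jin recently obtained order $1$ for multiplicative noise with $C^1$ coefficients from the regularity of minimizers. In this paper, we give an elementary proof that covers both results. Given a path of bounded action, we keep its control, perform one Picard iteration, and restore the endpoint by a linear function. The argument uses no minimizers, weak compactness or Euler--Lagrange equations, and it does not distinguish between the two types of noise. It yields order $1$ for locally Lipschitz coefficients of linear growth, on uniform and nonuniform partitions.
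\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A weak noise can carry a dynamical system from one stable state to another. A standard model for such rare transitions is the stochastic differential equation (SDE)
\begin{align}\label{SDE}
\ud X^\epsilon(t)=b(X^\epsilon(t))\ud t+\sqrt\epsilon\,\sigma(X^\epsilon(t))\ud W(t),\qquad X^\epsilon(0)=x_0,
\end{align}
where $W$ is a Brownian motion in $\mbb R^d$, $\epsilon>0$ is small, and the coefficients are as in Assumption \ref{Assum1} below. In the Freidlin--Wentzell (F-W) theory \cite{FW}, the exponential cost of following a path $\varphi$ on $[0,T]$ is the action functional
\begin{align}\label{ST}
S_T(\varphi)=\frac12\int_0^T\big|\sigma^{-1}(\varphi(t))\big(\varphi'(t)-b(\varphi(t))\big)\big|^2\ud t .
\end{align}
Let $\mbf H^1_{x_0,x}$ be the set of $\varphi\in\mbf H^1(0,T;\mbb R^d)$ with $\varphi(0)=x_0$ and $\varphi(T)=x$. The cost of a transition from $x_0$ to $x$ is then given by
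\begin{align*}
\text{Problem I}:\quad I(x)=\inf_{\varphi\in\mbf H^1_{x_0,x}}S_T(\varphi).
\end{align*}
Numerical methods for this problem are known as minimum action methods (MAMs). They go back to \cite{ERV}; see \cite{gMAM,tMAM,aMAM} for later variants, and \cite{WYZ} for a $\Gamma$-convergence analysis of a finite element version.

We study the finite difference method (FDM) of \cite{HJS}. Take $\theta\in[0,1]$ and a partition $0=t_0<t_1<\cdots<t_N=T$, and put $h_n=t_{n+1}-t_n$ and $h=\max_n h_n$. With $y_0=x_0$ and $y_N=x$, the discrete problem is
\begin{align*}
\text{Problem II}:\quad \inf_{y_1,\ldots,y_{N-1}\in\mbb R^d}\ \frac12\sum_{n=0}^{N-1}h_n\Big|\sigma^{-1}(y_n)\Big[\frac{y_{n+1}-y_n}{h_n}-b\big((1-\theta)y_n+\theta y_{n+1}\big)\Big]\Big|^2 .
\end{align*}
As observed in \cite{HJS} (see also Remark \ref{rem:equiv}), it has the same value as
\begin{align*}
\text{Problem III}:\quad I^h(x)=\inf_{\varphi\in\mbf H^1_{x_0,x}}\hat S_{T,h}(\varphi),
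\end{align*}
where, with $\hat t=t_n$ and $\check t=t_{n+1}$ for $t\in(t_n,t_{n+1})$,
\begin{align}\label{hatS}
\hat S_{T,h}(\varphi)=\frac12\int_0^T\big|\sigma^{-1}(\varphi(\hat t))\big(\varphi'(t)-b((1-\theta)\varphi(\hat t)+\theta\varphi(\check t))\big)\big|^2\ud t .
\end{align}

We know of two earlier error analyses for $I^h$. The main theorem of Hong, Jin and Sheng \cite[Theorem 3.2]{HJS} states that, for globally Lipschitz coefficients, $|I^h(x)-I(x)|$ is $\mcal O(h^{1/2})$ in general and $\mcal O(h)$ when $\sigma$ is constant. Their proof establishes coerciveness, weak lower semicontinuity and the existence of a minimizer for each of the two functionals. It then estimates $S_T-\hat S_{T,h}$ on bounded subsets of $\mbf H^1$, with a separate computation for each type of noise. Jin \cite{Jin} proved the bound $\mcal O(h)$ for multiplicative noise when $b$ and $\sigma$ are $C^1$ and of linear growth. That proof builds on the coerciveness and existence arguments of \cite{HJS}, and adds regularity estimates for minimizers derived from the continuous and discrete Euler--Lagrange equations.

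Both analyses evaluate the two actions on the same path, up to interpolation. For a general path of bounded action, such a comparison cannot give more than order $1/2$ (Remark \ref{rem:half}). We instead compare two different paths which have almost the same \emph{control}, that is, almost the same function inside the norms in \eqref{ST} and \eqref{hatS}. The two controlled equations differ by $\mcal O(h)$ in $\mbf L^1$. Hence one explicit correction turns a competitor for either problem into a competitor for the other, at an extra cost of $\mcal O(h)$ (Lemma \ref{transfer}). The only other ingredient is a Gronwall bound (Lemma \ref{bound}). The outcome is Theorem \ref{main}: $|I^h(x)-I(x)|\le Ch$ for locally Lipschitz coefficients of linear growth. This contains both parts of \cite[Theorem 3.2]{HJS} and the first-order estimate of \cite{Jin}, and the proof invokes no result from either paper.

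Several ideas used here come from earlier work. The functional \eqref{hatS} is due to \cite{HJS}, and Lemma \ref{bound} is a shortened form of the coerciveness estimates there. Measuring an approximate trajectory by its $\mbf L^1$ residual, and matching exact trajectories with Euler trajectories, are classical for differential inclusions \cite{DF,Filippov}. Bounding the local Euler error by the squared variation of the driving signal is also standard; see, e.g., \cite[Chapter 10]{FV}. Finally, \cite{HJS2} treats MAMs for stochastic partial differential equations by projecting a control and then correcting it to meet the terminal constraint. There the correction comes from a nondegeneracy property of the terminal map, and it gives convergence without a rate. Our correction \eqref{psi} acts on the path, so no equation has to be solved.

The paper has four further sections. Section \ref{Sec2} introduces the controls and proves the a priori bound. Section \ref{Sec3} proves the error estimate. Section \ref{Sec4} records its consequence for the stochastic $\theta$-method, and Section \ref{Sec5} contains concluding remarks.

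\section{Controls and a priori bound}\label{Sec2}

In this section, we express both action functionals through controls, and bound a path in terms of its control. First we fix the notation. We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\|\cdot\|_0$ for the supremum norm on $[0,T]$, and $\|\cdot\|_{\mbf L^p}$ for the $\mbf L^p(0,T)$-norm. The space $\mbf H^1=\mbf H^1(0,T;\mbb R^d)$ consists of the absolutely continuous paths with derivative in $\mbf L^2$. We set $J_n=(t_n,t_{n+1})$. Pointwise relations between functions of $t$ are understood almost everywhere. The following assumption is in force throughout.

\begin{assum}\label{Assum1}
The maps $b:\mbb R^d\to\mbb R^d$ and $\sigma:\mbb R^d\to\mbb R^{d\times d}$ are locally Lipschitz, every matrix $\sigma(y)$ is invertible, and for some $L>0$,
\begin{align}\label{linear}
|b(y)|+|\sigma(y)|\le L(1+|y|)\quad\forall~y\in\mbb R^d.
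\end{align}
\end{assum}

\noindent The standing hypotheses of \cite{HJS} imply Assumption \ref{Assum1} with the same constant $L$. Note also that $\sigma^{-1}$ is continuous, and hence bounded on every ball.

For $\varphi\in\mbf H^1$ and $u\in\mbf L^2$, define two functions in $\mbf L^2$ by
\begin{align*}
F_0(\varphi,u)(t)&=b(\varphi(t))+\sigma(\varphi(t))u(t),\\
F_1(\varphi,u)(t)&=b\big((1-\theta)\varphi(\hat t)+\theta\varphi(\check t)\big)+\sigma(\varphi(\hat t))u(t),
\end{align*}
and write $\mcal A_0=S_T$ and $\mcal A_1=\hat S_{T,h}$. For $i\in\{0,1\}$ and $\varphi\in\mbf H^1$, there is exactly one $u\in\mbf L^2$ with $\varphi'=F_i(\varphi,u)$. We call it the \emph{$i$-control} of $\varphi$. By \eqref{ST} and \eqref{hatS}, it satisfies
\begin{align}\label{control}
\mcal A_i(\varphi)=\tfrac12\|u\|_{\mbf L^2}^2 .
\end{align}

\begin{rem}\label{rem:equiv}
Let $u$ be the $1$-control of $\varphi\in\mbf H^1_{x_0,x}$. At $y_n=\varphi(t_n)$, the objective of Problem II equals $\frac12\sum_n h_n^{-1}|\int_{J_n}u\ud t|^2$. By the Cauchy--Schwarz inequality this is at most $\hat S_{T,h}(\varphi)$, with equality if $\varphi$ is affine on each $J_n$. Thus Problems II and III have the same value.
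\end{rem}

\begin{lem}\label{bound}
Let $h\le\frac1{2L}$ and $i\in\{0,1\}$. Let $\varphi\in\mbf H^1$ start at $x_0$ and have $i$-control $u$. Put $w=1+|u|$ and $\rho=(1+|x_0|)\exp(2L\|w\|_{\mbf L^1})$. Then $1+\|\varphi\|_0\le\rho$ and $|\varphi'|\le L\rho\,w$.
\end{lem}

\begin{proof}
Set $V(t)=1+|x_0|+\int_0^t|\varphi'|\ud s$, so that $1+|\varphi(s)|\le V(t)$ for $s\le t$. It suffices to prove $V(T)\le\rho$, because the bound on $\varphi'$ then follows from \eqref{linear}.

If $i=0$, then \eqref{linear} gives $(\ln V)'\le Lw$, and we integrate. If $i=1$, write $V_n=V(t_n)$. On $J_n$, \eqref{linear} gives
\begin{align*}
V'\le LV_{n+1}+LV_n|u|=L(V_{n+1}-V_n)+LV_nw .
\end{align*}
Integrating over $J_n$ and using $Lh_n\le\frac12$, we get $V_{n+1}-V_n\le2LV_n\int_{J_n}w\ud t$. Hence $V_{n+1}\le V_n\exp(2L\int_{J_n}w\ud t)$ for every $n$, and $V_N\le\rho$.
\end{proof}

\section{Convergence analysis}\label{Sec3}

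In this section, we compare $I$ and $I^h$. The next lemma passes from either action functional to the other.

\begin{lem}\label{transfer}
For every $M>0$ there is a constant $C$, depending only on $M,T,x_0,b$ and $\sigma$, with the following property. Let $h\le\frac1{2L}$, $\{i,j\}=\{0,1\}$ and $x\in\mbb R^d$. Then for each $\varphi\in\mbf H^1_{x_0,x}$ with $\mcal A_i(\varphi)\le M$, there is $\psi\in\mbf H^1_{x_0,x}$ such that
\begin{align*}
\mcal A_j(\psi)\le\mcal A_i(\varphi)+Ch .
\end{align*}
\end{lem}

\begin{proof}
The letter $K$ stands for constants that depend only on $M,T,x_0,b$ and $\sigma$. Let $u$ be the $i$-control of $\varphi$, and let $w=1+|u|$. By \eqref{control} and Lemma \ref{bound},
\begin{align}\label{apriori}
\|w\|_{\mbf L^2}\le K,\qquad \|\varphi\|_0\le K,\qquad |\varphi'|\le Kw .
\end{align}

\emph{Step 1: the residual.} Let $r=F_j(\varphi,u)-F_i(\varphi,u)\in\mbf L^2$. For $t\in J_n$, every convex combination of $\varphi(t_n)$ and $\varphi(t_{n+1})$ lies within distance $\int_{J_n}|\varphi'|\ud s$ of $\varphi(t)$. Since $b$ and $\sigma$ are Lipschitz on balls, \eqref{apriori} gives $|r(t)|\le Kw(t)\int_{J_n}w\ud s$ on $J_n$. By the Cauchy--Schwarz inequality,
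\begin{align}\label{key}
\|r\|_{\mbf L^1}\le K\sum_{n=0}^{N-1}\Big(\int_{J_n}w\ud t\Big)^2\le Kh\|w\|_{\mbf L^2}^2\le Kh .
\end{align}

\emph{Step 2: the new path.} Let $\bar r=\frac1T\int_0^Tr\ud t$, and define
\begin{align}\label{psi}
\psi(t)=\varphi(t)+\int_0^t\big(r(s)-\bar r\big)\ud s .
\end{align}
Then $\psi\in\mbf H^1_{x_0,x}$, and $\psi'=F_j(\varphi,u)-\bar r$ because $\varphi'=F_i(\varphi,u)$. By \eqref{key},
\begin{align}\label{close}
|\bar r|+\|\psi-\varphi\|_0\le Kh .
\end{align}
In particular $\|\psi\|_0\le K$, since $h\le T$.

\emph{Step 3: its control.} Let $v$ be the $j$-control of $\psi$, so that $\psi'=F_j(\psi,v)$. The two expressions for $\psi'$ give
\begin{align*}
F_j(\psi,v)-F_j(\psi,u)=F_j(\varphi,u)-F_j(\psi,u)-\bar r .
\end{align*}
The right-hand side has norm at most $Khw$, by \eqref{close} and the Lipschitz continuity of $b$ and $\sigma$ on balls. The left-hand side is $v-u$ multiplied by $\sigma(\psi(t))$ if $j=0$, and by $\sigma(\psi(\hat t))$ if $j=1$. The inverses of these matrices are bounded by $K$, since $\|\psi\|_0\le K$. Therefore $|v-u|\le Khw$, and so $\|v-u\|_{\mbf L^2}\le Kh$. Now \eqref{control} yields
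\[
\mcal A_j(\psi)\le\tfrac12\big(\|u\|_{\mbf L^2}+Kh\big)^2\le\mcal A_i(\varphi)+Ch .\qedhere
\]
\end{proof}

The main result follows by taking infima.

\begin{theo}\label{main}
For every $R>0$ there is a constant $C$, depending only on $R,T,x_0,b$ and $\sigma$, such that for all $|x|\le R$, all $\theta\in[0,1]$ and all partitions with $h\le\frac1{2L}$,
\begin{align*}
\bigg|\inf_{\varphi\in\mbf H^1_{x_0,x}}S_T(\varphi)-\inf_{\varphi\in\mbf H^1_{x_0,x}}\hat S_{T,h}(\varphi)\bigg|\le Ch .
\end{align*}
\end{theo}

\begin{proof}
Since $b$ and $\sigma^{-1}$ are bounded on balls, both actions of the path $t\mapsto x_0+\frac tT(x-x_0)$ are at most some $M>0$ depending only on $R,T,x_0,b$ and $\sigma$. Hence the infimum of $\mcal A_i$ over $\mbf H^1_{x_0,x}$ may be taken over the paths with $\mcal A_i(\varphi)\le M$. Applying Lemma \ref{transfer} to each of these paths gives
\[
\inf_{\mbf H^1_{x_0,x}}\mcal A_j\le\inf_{\mbf H^1_{x_0,x}}\mcal A_i+Ch
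\]
for both $(i,j)=(0,1)$ and $(i,j)=(1,0)$.
\end{proof}

For uniform partitions with $h\le\min\{\frac1{2L},1\}$, \cite[Theorem 3.2]{HJS} asserts the bound $Ch^{1/2}$ in general and the bound $Ch$ for constant $\sigma$. Since $h\le h^{1/2}$ in this range, Theorem \ref{main} gives both assertions for all these step-sizes.

The following two remarks are not needed for the proof. The first explains why the path has to be changed, and the second shows that the order is optimal. In both, $d=1$ and the partition is uniform.

\begin{rem}\label{rem:half}
Let $b=0$, $\sigma(y)=(1+|y|)^{-1/2}$ and $x_0=x=0$. Let $\varphi(t)=h^{-1/2}\min\{t,h-t\}$ on $[0,h]$ and $\varphi=0$ on $[h,T]$. This path vanishes at all nodes, and
\[
\hat S_{T,h}(\varphi)=\frac12,\qquad S_T(\varphi)=\frac1{2h}\int_0^h(1+\varphi)\ud t=\frac12+\frac{h^{1/2}}8 .
\]
Thus one cannot take $\psi=\varphi$ in Lemma \ref{transfer}.
\end{rem}

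\begin{rem}\label{rem:sharp}
The sharpness of order $1$ was shown in \cite{Jin}. It can also be checked with $b(y)=y$, $\sigma=1$, $\theta=0$, $x_0=0$ and $x=1$. In terms of the controls, the terminal constraints of Problems I and III are $\int_0^Te^{T-t}u\ud t=1$ and $\sum_n(1+h)^{N-1-n}\int_{J_n}u\ud t=1$. Minimizing $\frac12\|u\|_{\mbf L^2}^2$ under each constraint by the Cauchy--Schwarz inequality, we find
\[
I(1)=\frac1{e^{2T}-1},\qquad I^h(1)=\frac{1+h/2}{(1+h)^{2N}-1}\ge\Big(1+\frac h2\Big)I(1).
\]
\end{rem}

\section{Rate function of the stochastic $\theta$-method}\label{Sec4}

In this section, we apply Theorem \ref{main} to the stochastic $\theta$-method for \eqref{SDE} on a uniform partition. It is given by $X_0^\epsilon=x_0$ and
\begin{align*}
X^\epsilon_{n+1}=X^\epsilon_n+h\,b\big((1-\theta)X^\epsilon_n+\theta X^\epsilon_{n+1}\big)+\sqrt\epsilon\,\sigma(X^\epsilon_n)\big(W(t_{n+1})-W(t_n)\big).
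\end{align*}
In addition to Assumption \ref{Assum1}, suppose that $|b(y)-b(z)|+|\sigma(y)-\sigma(z)|\le L|y-z|$ for all $y,z\in\mbb R^d$, and that $h\le\frac1{2L}$. By \cite[Section 4]{HJS}, the families $\{X^\epsilon(T)\}_{\epsilon>0}$ and $\{X^\epsilon_N\}_{\epsilon>0}$ then satisfy large deviation principles on $\mbb R^d$, at speed $1/\epsilon$, with the good rate functions $I$ and $I^h$ respectively. Theorem \ref{main} therefore has the following consequence.

\begin{cor}
Under these conditions, the rate function of $\{X^\epsilon_N\}_{\epsilon>0}$ converges to that of $\{X^\epsilon(T)\}_{\epsilon>0}$ with order $1$ in $h$, uniformly on bounded subsets of $\mbb R^d$.
\end{cor}

\section{Conclusions and future work}\label{Sec5}

We have derived the convergence order of the minimum action under the FDM from a Gronwall bound, the estimate \eqref{key} and the formula \eqref{psi}. This differs from the earlier analyses in two respects.
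\begin{itemize}
\item[(1)] The construction applies to every path of bounded action, so neither the existence nor the regularity of minimizers is needed. One computation gives the upper and the lower bound, for additive and multiplicative noise alike.
\item[(2)] The coefficients are never differentiated. Order $1$ thus holds under the Lipschitz hypotheses of \cite{HJS}, as well as under the $C^1$ hypotheses of \cite{Jin}.
\end{itemize}

Our argument concerns the minimum values; for the convergence of the minimizing paths we refer to \cite{HJS,Jin}. It leaves two questions open. The constant in Theorem \ref{main} depends on $T$, so the problem in which $T$ is also optimized is not covered. Moreover, Step 3 in the proof of Lemma \ref{transfer} inverts $\sigma$, so degenerate noise would require a different correction.

\end{document}
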